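\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the localized BKM criterion]{A short proof of the Beale-Kato-Majda criterion with frequency and temporal localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's localized Beale-Kato-Majda criterion for the 3D Navier-Stokes equations. The energy removed by a low-pass filter at length scale $\sqrt{T-t}$ satisfies a closed linear differential inequality. Under Luo's hypothesis, integrating it once gives a bound incompatible with Leray's blowup rate. The same inequality yields the criterion conjectured by Luo, in which smallness is required of only one Littlewood-Paley block of the vorticity at each time scale.
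\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier-Stokes equations with unit viscosity,
\begin{equation}\label{eq:NSE}
\partial_t u+(u\cdot\nabla)u-\Delta u=-\nabla P,\qquad \nabla\cdot u=0,
\end{equation}
on $\Omega=\R^3$ or $\T^3$.

By the criterion of Beale, Kato and Majda \cite{BKM}, a regular solution on $(0,T)$ can blow up at $T$ only if $\|\nabla\times u\|_\infty$ fails to be integrable near $T$. Planchon \cite{P} showed that blowup is also excluded when
\begin{equation}\label{eq:Planchon}
\lim_{\epsilon\to0}\,\sup_p\int_{T-\epsilon}^T\|\nabla\times u_p\|_\infty\,dt
\end{equation}
is small, where $u_p$ is the Littlewood-Paley block of $u$ at frequency $\lambda_p=2^p$. Cheskidov and Shvydkoy \cite{CS} and Cheskidov and Dai \cite{CD} used the viscosity to discard all modes above a wavenumber that depends on the solution. Luo \cite{Luo} then found a criterion in which the cutoff is the explicit parabolic wavenumber, of order $(T-t)^{-1/2}$. The purpose of this note is to give a simple proof of that result.

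\subsection{Main results}

Write $I_p=[T-\lambda_p^{-2},T)$. We prove Luo's criterion \cite[Theorem 1.1]{Luo} in the following form.

\begin{theorem}\label{thm:main}
There is a universal constant $\delta>0$ for which the following holds. Let $u$ be a regular solution of \eqref{eq:NSE} on $(0,T)$ with
\begin{equation}\label{eq:main}
\limsup_{p\to\infty}\int_{I_p}\|\nabla u_{\le p}\|_\infty\,dt\le\delta .
\end{equation}
Then $u$ is regular on $(0,T]$.
\end{theorem}

In \cite{Luo} the integral is over $[T-c\lambda_p^{-2},T)$, where $c$ is a universal constant that the proof takes to be a power of $4$. Theorem \ref{thm:main} allows $c=1$, and hence every $c\ge1$.

Exchanging two sums at the end of the proof gives a stronger statement.

\begin{theorem}\label{thm:block}
There is a universal constant $\delta'>0$ such that a regular solution of \eqref{eq:NSE} on $(0,T)$ is regular on $(0,T]$ if and only if
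\begin{equation}\label{eq:block}
\limsup_{p\to\infty}\int_{I_p}\|\nabla\times u_p\|_\infty\,dt\le\delta' .
\end{equation}
\end{theorem}

We also recover the two applications in \cite[Theorems 1.2 and 1.3]{Luo}. Let $q(t)=\lfloor\log_2 (T-t)^{-1/2}\rfloor$.

\begin{corollary}\label{cor:appl}
A regular solution on $(0,T)$ that blows up at $T$ satisfies
\[
\limsup_{p\to\infty}\,\sup_{I_p}\|u_{p-1}+u_p+u_{p+1}\|_{B^{-1}_{\infty,\infty}}\gtrsim1
\]
and, for $2\le s\le3$,
\[
\limsup_{t\to T}\,(T-t)^{\frac{s-3}{2s}}\|u_{\le q(t)}(t)\|_s\gtrsim1 .
\]
\end{corollary}

\subsection{Remarks on the results and the proof}

\begin{remark}
The only earlier proof of Luo's criterion that we know is the original one. It bounds the flux through each dyadic frequency by a sum over all scales and solves the resulting recursion for the cutoff energies and dissipations by induction. It then needs a separate small-dissipation criterion, proved with paraproduct estimates and a continuity argument. Here we choose an energy that controls its own flux, so there is no recursion. The estimate also controls the whole enstrophy rather than its high-frequency part, so Leray's elementary lower bound finishes the proof.
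\end{remark}

\begin{remark}
The ingredients have known sources. The commutator identity \eqref{eq:CET} is a symmetric form of that of Constantin, E and Titi \cite{CET}; it expresses the subgrid stress as a covariance, as is familiar in large-eddy simulation \cite{VGK}. The flux bounds of \cite{CCFS} and \cite{Luo} also rest on \cite{CET}, and Luo's bound already contains a weight comparable to our $m$. Splitting frequency space at a moving parabolic radius goes back to Schonbek's work on decay \cite{S}. An energy close to ours, with a weight depending on $\sqrt{T-t}\,\xi$ that is a pure power near the origin, appears together with Leray's bound in a preprint of Zhai \cite{Z}. There the linear terms are treated as in Step 1 below, while the nonlinear term is bounded by the power $3/2$ of the energy. We neither use nor endorse the global regularity claim of that preprint. What we add is the matching of the weight to the filter, which gives the linear inequality \eqref{eq:key}.
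\end{remark}

\begin{remark}
Theorem \ref{thm:block} is the conjecture stated in \cite[Section 1.2]{Luo}, with the condition ``$\lesssim1$'' there read as smallness. We make no claim when the upper limit in \eqref{eq:block} is merely finite. That upper limit is at most \eqref{eq:Planchon}, so for the solutions considered here the theorem also contains Planchon's criterion, up to the value of the constant.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:2} fixes notation. The differential inequality is derived in Section \ref{sec:3} and integrated in Section \ref{sec:4}. The results above are deduced in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Notations}
The relation $A\lesssim B$ means $A\le CB$ with $C$ universal. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. Vectors and matrices carry the Euclidean norm. The Fourier transform is unitary, and $\partial_j$ has symbol $i\xi_j$. On $\T^3$, integrals in $\xi$ are sums over the dual lattice and functions are regarded as periodic functions on $\R^3$.

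As in \cite{Luo}, solutions have finite energy. A Leray-Hopf solution is \emph{regular} on an interval if $\|u(t)\|_{H^1}$ is locally bounded there. By the standard local theory (see \cite{RRS}), a regular solution on $(0,T)$ lies in $C^1((0,T);H^N)$ for every $N$, and $\|u(t)\|_2$ is nonincreasing. If $\|\nabla u(t)\|_2$ stays bounded as $t\to T$, then $u$ is regular on $(0,T]$ and continues as a regular solution past $T$. Otherwise we say that $u$ \emph{blows up} at $T$.

We set $\tau=T-t$ and $J_p=I_p\setminus I_{p+1}$, so that
\begin{equation}\label{eq:J}
t\in J_p\quad\Longleftrightarrow\quad \lambda_p\le\tau^{-1/2}<\lambda_{p+1}\quad\Longleftrightarrow\quad q(t)=p .
\end{equation}

\subsection{Littlewood-Paley decomposition}
We keep the normalization of \cite{Luo}. Fix a smooth radial function $\chi$ equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge1$. Define $u_{\le p}$ for $p\ge-1$ and $u_p$ for $p\ge0$ by
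\[
\widehat{u_{\le p}}(\xi)=\chi(\xi/\lambda_{p+1})\,\hat u(\xi),\qquad u_p=u_{\le p}-u_{\le p-1}.
\]
Put $u_{-1}=u_{\le-1}$ and $\|u\|_{B^{-1}_{\infty,\infty}}=\sup_{p\ge-1}\lambda_p^{-1}\|u_p\|_\infty$. For Theorem \ref{thm:main} we need only the fact that
\begin{equation}\label{eq:LP}
\widehat{u_{\le p}}(\xi)=\hat u(\xi)\qquad\text{for }|\xi|\le\tfrac34\lambda_{p+1}.
\end{equation}

The other two results also use the Bernstein inequalities
\begin{equation}\label{eq:Bernstein}
\|\nabla u_{\le p}\|_\infty\lesssim\lambda_p^{1+3/s}\|u_{\le p}\|_s,\qquad
\|\nabla u_p\|_\infty\lesssim\|\nabla\times u_p\|_\infty\lesssim\lambda_p\|u_p\|_\infty,
\end{equation}
for $p\ge0$, $2\le s\le3$ and divergence-free $u$. The gradient of $u_p$ is bounded by its curl because the multiplier $\nabla(-\Delta)^{-1}\nabla\times$ is homogeneous of degree zero and smooth on the annulus that supports $\widehat{u_p}$.

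\section{Energy and flux at a moving scale}\label{sec:3}

\subsection{The filter}
Since $1/\sqrt2<3/4$, we can fix a smooth, radial, radially nonincreasing function $k:\R^3\to[0,1]$ with
\[
k(\eta)=\sqrt{1-|\eta|^2}\quad\text{for }|\eta|^2\le\tfrac12,\qquad k(\eta)=0\quad\text{for }|\eta|\ge\tfrac34 .
\]
The weight $m=1-k^2$ is radially nondecreasing, and
\begin{equation}\label{eq:m}
m(\eta)=|\eta|^2\quad\text{for }|\eta|^2\le\tfrac12,\qquad m(\eta)\ge\tfrac12\quad\text{for }|\eta|^2\ge\tfrac12 .
\end{equation}

From now on $\eta=\sqrt\tau\,\xi$. Let $S$ be the self-adjoint Fourier multiplier with symbol $k(\eta)$. In physical space,
\[
Sf(x)=\int_{\R^3}K(y)f(x-\sqrt\tau\,y)\,dy,
\]
where $K$ is a fixed real Schwartz function with $\int K=k(0)=1$. The filtered velocity and the energy removed by the filter are
\[
v=Su,\qquad E(t)=\|u\|_2^2-\|v\|_2^2=\int m(\eta)\,|\hat u(\xi,t)|^2\,d\xi\ge0 .
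\]

\subsection{The energy inequality}

\begin{prop}\label{prop:key}
There is a universal constant $C_0>0$ such that every regular solution on $(0,T)$ satisfies, for $0<\tau<\min\{1,T\}$,
\begin{equation}\label{eq:key}
E'+\frac{3}{4\tau}E+\frac14\|\nabla u\|_2^2\le C_0\|\nabla u_{\le q(t)}\|_\infty\,E .
\end{equation}
\end{prop}

\begin{proof}
We differentiate $E$, using \eqref{eq:NSE} and $\partial_t\eta=-\eta/(2\tau)$. The pressure drops out because $u-Sv$ is divergence-free, and we get
\begin{equation}\label{eq:balance}
E'+\frac1\tau\int\Big[\tfrac12\,\eta\cdot\nabla m(\eta)+2|\eta|^2m(\eta)\Big]|\hat u|^2\,d\xi=\Pi,
\end{equation}
where $\Pi=-2\big((u\cdot\nabla)u,\,u-Sv\big)$.

\textbf{Step 1:} The linear terms.

Both terms in the bracket are nonnegative. By \eqref{eq:m}, for $|\eta|^2\le\frac12$ the first equals $m=|\eta|^2$, and for $|\eta|^2\ge\frac12$ the second is at least $\max\{m,|\eta|^2\}$. So the bracket is everywhere at least $\frac34m+\frac14|\eta|^2$, and \eqref{eq:balance} gives
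\begin{equation}\label{eq:linear}
E'+\frac{3}{4\tau}E+\frac14\|\nabla u\|_2^2\le\Pi .
\end{equation}

\textbf{Step 2:} The flux.

As $u$ and $v$ are divergence-free, $((u\cdot\nabla)u,u)=0$ and $\int_\Omega(v\otimes v):\nabla v\,dx=0$. Integrating by parts, we therefore find
\[
\Pi=2\big((u\cdot\nabla)u,Sv\big)=-\int_\Omega R:\nabla v\,dx,\qquad R=2\big(S(u\otimes u)-v\otimes v\big).
\]
Write $u^y(x)=u(x-\sqrt\tau\,y)$. Then
\begin{equation}\label{eq:CET}
R=\iint K(y)K(z)\,(u^y-u^z)\otimes(u^y-u^z)\,dy\,dz,
\end{equation}
as one sees by expanding the product and using $\int K=1$. By Plancherel's theorem and \eqref{eq:m},
\[
\|u^y-u^z\|_2^2\le\int\min\big\{4,\,|y-z|^2|\eta|^2\big\}\,|\hat u|^2\,d\xi\le\big(8+|y-z|^2\big)E .
\]
Since $K$ decays rapidly, \eqref{eq:CET} yields $\|R\|_1\lesssim E$, and so $|\Pi|\lesssim\|\nabla v\|_\infty E$.

Finally, the symbol of $S$ is supported in $|\xi|\le\frac34\tau^{-1/2}$. By \eqref{eq:J} and \eqref{eq:LP} this means that $v=Su_{\le q(t)}$. Hence $\|\nabla v\|_\infty\le\|K\|_{L^1(\R^3)}\|\nabla u_{\le q(t)}\|_\infty$, and \eqref{eq:key} follows from \eqref{eq:linear}.
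\end{proof}

\section{Dissipation near the blowup time}\label{sec:4}

The following lemma is an integrated form of Leray's lower bound \cite{Leray}. We include the classical proof.

\begin{lemma}\label{lem:Leray}
If a regular solution on $(0,T)$ blows up at $T$, then
\[
\int_{t_0}^T\tau^{-1/2}\|\nabla u\|_2^2\,dt=\infty\qquad\text{for every }t_0\in(0,T).
\]
\end{lemma}

\begin{proof}
Let $Y=1+\|\nabla u\|_2^2$. Test \eqref{eq:NSE} with $-\Delta u$ and integrate by parts. H\"older's inequality and the Sobolev inequality $\|\nabla u\|_6\lesssim\|\Delta u\|_2$ (valid on $\T^3$ too, since $\nabla u$ has mean zero) give
\[
\tfrac12Y'+\|\Delta u\|_2^2\le\|\nabla u\|_3^3\lesssim\|\nabla u\|_2^{3/2}\|\Delta u\|_2^{3/2}.
\]
By Young's inequality $Y'\lesssim Y^3$, so $Y(t)^{-2}-Y(t')^{-2}\lesssim t'-t$ for $t<t'<T$. Letting $t'\to T$ along a sequence on which $Y(t')\to\infty$, we obtain $Y(t)\gtrsim\tau^{-1/2}$. Thus $\tau^{-1/2}Y$ is not integrable near $T$, whereas $\tau^{-1/2}$ is.
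\end{proof}

We now fix $\delta=(\ln2)/(4C_0)$ and integrate \eqref{eq:key}.

\begin{prop}\label{prop:sum}
Let $u$ be a regular solution on $(0,T)$. Suppose there are $M<\infty$ and $p_0\ge1$ such that $I_{p_0}\subset(0,T)$ and
\begin{equation}\label{eq:sum}
\sum_{p=p_0}^n\int_{J_p}\|\nabla u_{\le p}\|_\infty\,dt\le2\delta n+M\qquad\text{for all }n\ge p_0 .
\end{equation}
Then $u$ is regular on $(0,T]$.
\end{prop}

\begin{proof}
Put $t_0=T-\lambda_{p_0}^{-2}$. The integrating factor of \eqref{eq:key} is
\[
w(t)=\tau^{-3/4}\exp\Big(-C_0\int_{t_0}^t\|\nabla u_{\le q(t')}(t')\|_\infty\,dt'\Big).
\]
It is locally Lipschitz on $[t_0,T)$, and $(wE)'+\frac14w\|\nabla u\|_2^2\le0$ almost everywhere. Since $E\ge0$,
\[
\int_{t_0}^Tw\,\|\nabla u\|_2^2\,dt\le4w(t_0)E(t_0)<\infty .
\]
For $t\in J_n$ with $n\ge p_0$, the choice of $\delta$ together with \eqref{eq:sum} and \eqref{eq:J} gives
\[
w(t)\ge e^{-C_0M}\tau^{-3/4}\lambda_n^{-1/2}\ge e^{-C_0M}\tau^{-1/2}.
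\]
By Lemma \ref{lem:Leray}, $u$ does not blow up at $T$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $J_p\subset I_p$, condition \eqref{eq:main} makes every term of the sum in \eqref{eq:sum} at most $2\delta$ once $p_0$ is large. Proposition \ref{prop:sum} applies with $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Assume \eqref{eq:block}, with $\delta'$ a small universal multiple of $\delta$. By \eqref{eq:Bernstein} there is $p_0\ge1$ such that $I_{p_0}\subset(0,T)$ and $\int_{I_r}\|\nabla u_r\|_\infty\,dt\le2\delta$ for all $r>p_0$. Write $u_{\le p}=u_{\le p_0}+\sum_{p_0<r\le p}u_r$. The intervals $J_p$ with $p\ge r$ are disjoint subsets of $I_r$, so
\[
\sum_{p=p_0}^n\int_{J_p}\|\nabla u_{\le p}\|_\infty\,dt\le\int_{I_{p_0}}\|\nabla u_{\le p_0}\|_\infty\,dt+\sum_{p_0<r\le n}\int_{I_r}\|\nabla u_r\|_\infty\,dt .
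\]
The first term on the right is finite, by \eqref{eq:Bernstein} with $s=2$ and the bound on $\|u\|_2$. The second is at most $2\delta n$. Proposition \ref{prop:sum} now gives regularity.

Conversely, if $u$ is regular on $(0,T]$, then $\|\nabla u\|_\infty$ is bounded near $T$ and the integrals in \eqref{eq:block} tend to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:appl}]
The $p$-th block of $u_{p-1}+u_p+u_{p+1}$ is $u_p$, and $|I_p|=\lambda_p^{-2}$. Hence \eqref{eq:Bernstein} gives
\[
\int_{I_p}\|\nabla\times u_p\|_\infty\,dt\lesssim\sup_{I_p}\lambda_p^{-1}\|u_p\|_\infty\le\sup_{I_p}\|u_{p-1}+u_p+u_{p+1}\|_{B^{-1}_{\infty,\infty}},
\]
and the first bound follows from Theorem \ref{thm:block}. Similarly, \eqref{eq:Bernstein} and \eqref{eq:J} give
\[
\int_{J_p}\|\nabla u_{\le p}\|_\infty\,dt\lesssim\sup_{J_p}\lambda_p^{-1+3/s}\|u_{\le p}\|_s\le\sup_{t\in J_p}\tau^{\frac{s-3}{2s}}\|u_{\le q(t)}(t)\|_s .
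\]
If the second upper limit in the corollary were below a small universal constant, then \eqref{eq:sum} would hold for large $p_0$ with $M=0$, and $u$ would not blow up.
\end{proof}

\end{document}
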